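# Regularized quantum optimal transport in arbitrary dimension: dual attainment and a nearly sharp rate for Sinkhorn's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caputo, Gerolin, Monina and Portinale proved duality, existence of optimizers and qualitative convergence of Sinkhorn's algorithm for convex regularized quantum optimal transport in finite dimension. We extend their duality and optimizer theorem to separable Hilbert spaces and any number of marginals, without smoothness or strict convexity. For von Neumann entropy and two marginals, we prove that the $n$-th Sinkhorn iterate is within relative entropy $16(c/\varepsilon)^2/n$ of the optimizer, where $c$ is the oscillation of the cost. This holds in every dimension and for all marginals. It is optimal up to a factor $\log n$, already for two qubits. In particular, the uniform geometric convergence of the classical algorithm has no quantum analogue.

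## 1. The problem and previous results

Let $N\ge2$ and let $\rho_1,\dots,\rho_N$ be states on separable Hilbert spaces $\mathcal H_i$. Write $\Lambda_i$ for the $i$-th marginal of an operator $\Lambda$ on $\bigotimes_i\mathcal H_i$. Let $\Pi$ be the set of states with $\Lambda_i=\rho_i$ for all $i$. After restricting to supports, we may assume that each $\rho_i$ is faithful:
$$\rho_i=\sum_jp_{ij}|e_{ij}\rangle\langle e_{ij}|,\qquad p_{ij}>0.$$
Fix a bounded self-adjoint cost $C$ and $\varepsilon>0$, and put
$$c=\max\operatorname{spec}C-\min\operatorname{spec}C,\qquad h=c/\varepsilon .$$

Let $\varphi:[0,\infty)\to\mathbb R$ be continuous, convex and superlinear, with $\varphi(0)=0$. Set
$$\psi(\lambda)=\sup_{t\ge0}\,(t\lambda-\varphi(t)),\qquad \partial\varphi(t)=\{\lambda:t\lambda=\varphi(t)+\psi(\lambda)\}.$$
The function $\psi$ is convex, continuous and nondecreasing, and $\psi(-\infty)=0$.

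A *potential* is a tuple $U=(U_i)$ of self-adjoint operators, each bounded above, with $\operatorname{Tr}\rho_iU_i>-\infty$. Write $\bigoplus U_i$ for the Kronecker sum and $W_U=(\bigoplus U_i-C)/\varepsilon$. The primal and dual functionals, with values in $[-\infty,\infty)$, are
$$F(\Gamma)=\operatorname{Tr}C\Gamma+\varepsilon\operatorname{Tr}\varphi(\Gamma),\qquad
\mathcal D(U)=\sum_i\operatorname{Tr}\rho_iU_i-\varepsilon\operatorname{Tr}\psi(W_U).$$

**Duality.** The known results for the regularized problem are finite-dimensional.

- Feliciangeli, Gerolin and Portinale [2] treat von Neumann entropy.
- The main theorem of [1] treats $N=2$ with $\psi$ strictly convex and $C^1$. It gives $\min F=\max\mathcal D$, uniqueness, and $\Gamma=\psi'(W_U)$. Equality of values is also proved there for nonsmooth $\psi$.
- The sequel [3] allows general linear constraints and gives a subdifferential optimality condition.

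The infinite-dimensional results I know of concern the unregularized problem [7, 8, 9]. Among them, [7] proves dual attainment for the harmonic oscillator cost in an enlarged space of potentials.

**Algorithms.** The papers [1, 2] prove convergence of Sinkhorn's algorithm in finite dimension, without a rate. Randig and von Renesse [4] prove geometric convergence of a block gradient method, with constants depending on the dimension and the smallest eigenvalues of the marginals. Cai and Lindsey [6] prove dimension-independent decay of the dual gradient norm for a gradient method on entropic semidefinite programs. Peyré [5, Appendix C.1] places the quantum problem in a framework for $O(1/n)$ rates and leaves the required bounds open.

Classically, the dual gap is $O(c^2/(\varepsilon n))$ [10], and convergence is geometric at a rate depending only on $h$ [11]. The classical analysis uses sup-norm control of the potentials. Theorem 3 shows that this control fails for quantum states.

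## 2. Results

**Theorem 1 (duality and optimizers).** Assume $\inf_\Pi F>-\infty$.

**(a)** $\min_\Pi F=\max\mathcal D$, and both extrema are attained.

**(b)** A coupling $\Gamma\in\Pi$ and a potential $U$ are both optimal if and only if
$$\ker(\Gamma-t)\subset\operatorname{ran}\mathbf 1_{\partial\varphi(t)}(W_U)\qquad\text{for every }t\ge0 .$$
If $\psi\in C^1$, the minimizer is unique and equals $\psi'(W_U)$. If $\psi$ is strictly convex, the maximizer is unique up to adding constants with sum zero.

**(c)** If $\varphi'_+(0)>-\infty$, some maximizer satisfies
$$\sum_i\operatorname{Var}_{\rho_i}(U_i)\le\big(c+\varepsilon\varphi'_+(1)-\varepsilon\varphi'_+(0)\big)^2 .$$

The hypothesis excludes only the case in which both values are $-\infty$. It is automatic in finite dimension, so Theorem 1 contains the main theorem of [1]. It is also automatic when $\varphi'_+(0)>-\infty$, as for quadratic regularization. The choice $\varphi(t)=(t-1)_+^2$ gives the unregularized problem, with optimal potentials satisfying $\bigoplus U_i\le C$ and $\sum_i\operatorname{Var}_{\rho_i}(U_i)\le c^2$.

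For von Neumann entropy we also allow marginals of infinite entropy. Let $D$ be the Umegaki relative entropy and consider
$$J(\Gamma)=\operatorname{Tr}C\Gamma+\varepsilon D(\Gamma\|\rho_1\otimes\dots\otimes\rho_N).$$
When the marginal entropies are finite, $J$ differs on $\Pi$ by a constant from $F$ with $\varphi(t)=t\log t$.

Call a product state $\tau=\bigotimes\tau_i$ *admissible* if $D(\rho_i\|\tau_i)<\infty$ for all $i$. Such a state is faithful. Put
$$Z(\tau)=\operatorname{Tr}e^{\log\tau-C/\varepsilon},\qquad
\Gamma(\tau)=\frac{e^{\log\tau-C/\varepsilon}}{Z(\tau)},\qquad
K(\tau)=-\varepsilon\log Z(\tau)-\varepsilon\sum_iD(\rho_i\|\tau_i).$$

*Sinkhorn's algorithm* starts from $\tau^0=\bigotimes\rho_i$. At step $n\ge1$ it changes only the factor with index $i\equiv n\pmod N$, so that $\tau^n$ is admissible and $\Gamma^n:=\Gamma(\tau^n)$ has $i$-th marginal $\rho_i$. In finite dimension this is the entropic iteration of [1, 2], with $U_i=\varepsilon\log\tau_i$ up to constants.

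**Theorem 2 (dimension-free rate).** For arbitrary marginals the following hold.

**(a)** There is a unique admissible $\tau^*$ with $\Gamma^*:=\Gamma(\tau^*)\in\Pi$. The state $\Gamma^*$ is the unique minimizer of $J$, and $J(\Gamma^*)=K(\tau^*)=\max K$. For some constant $z$, each operator $w_i=\log\rho_i-\log\tau_i^*+z$ is defined and nonnegative on the span of the $e_{ij}$, and
$$\sum_jp_{ij}\|w_ie_{ij}\|^2\le h^2 .$$

**(b)** Every Sinkhorn step exists and is unique. With $s_N=\sum_{l=1}^{N-1}l^2$, for all $n\ge1$,
$$D(\Gamma^*\|\Gamma^n)=\frac{J(\Gamma^*)-K(\tau^n)}{\varepsilon}\le\frac{16\,s_N\,h^2}{\lceil n/(N-1)\rceil}.$$
For $N=2$ the bound is $16h^2/n$.

By Pinsker's inequality, for $N=2$ this gives $\|\Gamma^n-\Gamma^*\|_1\le6h/\sqrt n$.

**Theorem 3 (sharpness).** Fix $c,\varepsilon>0$. On $\mathbb C^2\otimes\mathbb C^2$ take
$$C=-\tfrac c2\big(|00\rangle\langle11|+|11\rangle\langle00|\big).$$

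**(a)** For every $n\ge n_0(h)$ there are faithful marginals, depending on $n$, with
$$D(\Gamma^*\|\Gamma^n)\ge\frac{h^2}{4000\,n\log n}.$$

**(b)** For every $\alpha>2$, the quantity $\inf_{z\in\mathbb R}\operatorname{Tr}\rho_1|w_1-z|^\alpha$ is unbounded as the marginals vary.

Thus no geometric rate is uniform in the marginals, and the exponent 2 in Theorem 2(a) is optimal.

**Scope.** Costs are bounded throughout. The rate is proved for von Neumann entropy only, and it counts exact Sinkhorn steps. I do not close the logarithmic gap between Theorems 2 and 3.

In all proofs we divide by $\varepsilon$, so that $\varepsilon=1$. In Sections 3–5 we also add a constant to the cost, so that $C=-H$ with $0\le H\le h$.

## 3. Proof of Theorem 1

Subtracting a linear function from $\varphi$ changes both problems by the same constant, after a shift of $U_1$. So assume $\varphi'_+(1)=0$. Then $\varphi$ is nonpositive and nonincreasing on $[0,1]$, and $\partial\varphi(t)\subset(-\infty,0]$ for $t\in[0,1]$. Write
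$$A_i=-U_i,\quad W=H-\bigoplus A_i,\quad \Phi(\Lambda)=\operatorname{Tr}\varphi(\Lambda),\quad \ell=-\varphi'_+(0),\quad F_*=\inf_\Pi F.$$

### Step 1. Weak duality

Let $W$ be self-adjoint and bounded above. Let $0\le\Lambda\le1$ be trace class with $\operatorname{Tr}\Lambda W>-\infty$. Take an orthonormal eigenbasis of $\Lambda$ with eigenvalues $t_j$, and let $\mu_j$ be the spectral measure of $W$ in the $j$-th vector. Then
$$\operatorname{Tr}\psi(W)-\operatorname{Tr}\Lambda W=\sum_j\int(\psi(\lambda)-t_j\lambda)\,d\mu_j(\lambda)\ge-\Phi(\Lambda).\tag{1}$$
If $\Phi(\Lambda)$ is finite, equality holds exactly when each $\mu_j$ is concentrated on $\partial\varphi(t_j)$.

For $\Lambda\in\Pi$ and $W=W_U$, we have $\operatorname{Tr}\Lambda W=\operatorname{Tr}H\Lambda-\sum_i\operatorname{Tr}\rho_iA_i$. Hence $\mathcal D(U)\le F(\Lambda)$, with equality exactly under the condition in (b).

### Step 2. A finite-dimensional estimate

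Consider finite-dimensional spaces and positive definite marginals $\sigma_i$ with common trace $m\le1$. The coupling $m^{1-N}\bigotimes\sigma_i$ is positive definite, so Lagrange multipliers exist [15, Theorem 28.2]. Also $\min_{\Lambda\ge0}(\Phi(\Lambda)-\operatorname{Tr}\Lambda W)=-\operatorname{Tr}\psi(W)$. Thus both problems have optimizers $\Gamma$ and $(A_i)$, with equal values.

The equality case of (1) gives $W\le0$ and $\operatorname{Tr}\Gamma W^2\le\ell^2$. Therefore $\bigoplus A_i=H-W\ge0$. After adding constants with sum zero, we may assume that **every $A_i$ is nonnegative**. The cross terms in $(\bigoplus A_i)^2$ are then nonnegative, so
$$\sum_i\operatorname{Tr}\sigma_iA_i^2\le\operatorname{Tr}\Gamma\Big(\bigoplus A_i\Big)^2=\|(H-W)\Gamma^{1/2}\|_2^2\le(h+\ell)^2.\tag{2}$$

### Step 3. Truncation

For $k\ge2$, define $\sigma_i^k\le\rho_i$ by keeping the eigenvalues of $\rho_i$ in order until the trace reaches $1-1/k$, reducing the last one as necessary. These operators have finite rank and increase to $\rho_i$. Apply Step 2 on their ranges, with $H$ compressed, to obtain $\Gamma^k$, $A_i^k\ge0$ and $W^k$.

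The operator $\Gamma^k+k^{N-1}\bigotimes_i(\rho_i-\sigma_i^k)$ belongs to $\Pi$ and dominates $\Gamma^k$. Since $H\ge0$ and $\varphi$ is nonincreasing on $[0,1]$, monotonicity of eigenvalues gives
$$F_*\le\Phi(\Gamma^k)-\operatorname{Tr}H\Gamma^k=-\sum_i\operatorname{Tr}\sigma_i^kA_i^k-\operatorname{Tr}\psi(W^k).$$
Both subtracted terms are nonnegative. Along a subsequence they converge to numbers $\alpha$ and $\beta$, respectively, with $\alpha+\beta\le-F_*$.

Each diagonal entry $\langle e_{ij},A_i^ke_{ij}\rangle$ is bounded in $k$. By positivity, so is every matrix entry. Along a further subsequence,
$$q_i(x)=\lim_k\langle x,A_i^kx\rangle$$
exists on $E_i=\operatorname{span}\{e_{ij}\}_j$. Fatou's lemma gives $\sum_{i,j}p_{ij}q_i(e_{ij})\le\alpha$.

Let $q$ be the Kronecker sum of the forms $q_i$ on the algebraic tensor product of their domains. For every finite orthonormal family $(\xi_l)$ in that product,
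$$\sum_l\psi\big(\langle\xi_l,H\xi_l\rangle-q(\xi_l)\big)\le\beta.\tag{3}$$
Indeed, Jensen's inequality and $\psi\ge0$ give $\sum_l\psi(\langle\xi_l,W^k\xi_l\rangle)\le\operatorname{Tr}\psi(W^k)$ for large $k$.

### Step 4. From forms to self-adjoint operators

The forms $q_i$ need not be closable. We pass to their regular parts, following Simon [14], and show that (3) survives.

Complete $E_i$ in the norm $(\|x\|^2+q_i(x))^{1/2}$ to a Hilbert space $\mathcal K_i$. The inclusion of $E_i$ extends to a contraction $\iota:\mathcal K_i\to\mathcal H_i$. For $x\in\operatorname{ran}\iota$, let $\hat x$ be its preimage orthogonal to $\ker\iota$. Then
$$A_i[x]=\|\hat x\|_{\mathcal K_i}^2-\|x\|^2$$
is a closed, densely defined, nonnegative form. It defines a self-adjoint operator $A_i\ge0$. Since $A_i[x]\le q_i(x)$ on $E_i$, we have $\sum_i\operatorname{Tr}\rho_iA_i\le\alpha$.

We claim that (3) remains true when $q_1$ is replaced by $A_1[\cdot]$, with domain $\operatorname{ran}\iota$. Write an orthonormal family in the enlarged tensor product as $\xi_l=\sum_sx_{ls}\otimes f_s$, with finitely many $f_s$ in the algebraic product of the other domains. Approximate each $\hat x_{ls}$ in $\mathcal K_1$ by vectors of $E_1$. The resulting vectors converge to $\xi_l$, and all their mixed form values converge to those of the new form. Their Gram matrix tends to the identity, so orthonormalizing does not affect these limits. This proves the claim.

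Repeat the argument for each factor. The algebraic tensor product of the form domains is a form core for $\bigoplus A_i$. With $W=H-\bigoplus A_i$, we conclude that $\sum_l\psi(W[\xi_l])\le\beta$ for every finite orthonormal family in the form domain of $W$.

Choose the vectors in the spectral subspaces of $W$ for the intervals $[m\delta,(m+1)\delta)$, $m\in\mathbb Z$. This gives $\operatorname{Tr}\psi(W-\delta)\le\beta$. Letting $\delta\downarrow0$ gives $\operatorname{Tr}\psi(W)\le\beta$. Therefore
$$\mathcal D(-A)\ge-\alpha-\beta\ge F_*.$$
By Step 1, $-A$ is a maximizer and there is no duality gap.

### Step 5. Primal attainment

For finite-rank projections $P_i$ and $\Lambda\in\Pi$, we have $\operatorname{Tr}\Lambda(1-\bigotimes P_i)\le\sum_i\operatorname{Tr}\rho_i(1-P_i)$. Hence the closed set $\Pi$ is compact in trace norm. It suffices to show that $\Phi$ is lower semicontinuous on $\Pi$.

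Let $\Lambda^k\to\Lambda$ in $\Pi$, and let $W$ be as in Step 4. For $0<\delta<1$ write $\varphi(t)=\varphi(t\wedge\delta)+\chi(t)$. The continuous function $\chi$ vanishes on $[0,\delta]$, so
$$\operatorname{Tr}\chi(\Lambda^k)\to\operatorname{Tr}\chi(\Lambda)\ge\Phi(\Lambda).$$
For $M\ge h$, inequality (1) applied to $W-M$ gives
$$-\Phi(\Lambda^k\wedge\delta)\le\operatorname{Tr}(\Lambda^k\wedge\delta)(M-W)+\operatorname{Tr}\psi(W-M).$$
Because the marginals are fixed, $\operatorname{Tr}\Lambda^k(M-W)\to\operatorname{Tr}\Lambda(M-W)<\infty$. Because $M-W\ge0$, Fatou's lemma gives
$$\liminf_k\operatorname{Tr}(\Lambda^k-\delta)_+(M-W)\ge\operatorname{Tr}(\Lambda-\delta)_+(M-W).$$
Using $t\wedge\delta=t-(t-\delta)_+$, we obtain
$$\liminf_k\Phi(\Lambda^k)\ge\Phi(\Lambda)-\operatorname{Tr}(\Lambda\wedge\delta)(M-W)-\operatorname{Tr}\psi(W-M).$$
Let $\delta\downarrow0$ and then $M\to\infty$. Both error terms vanish by dominated convergence. This proves (a).

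### Step 6. Parts (b) and (c)

The criterion in (b) follows from (a) and Step 1. If $\psi\in C^1$, then $\lambda\in\partial\varphi(t)$ means $t=\psi'(\lambda)$, so the criterion reads $\Gamma=\psi'(W)$.

If $\psi$ is strictly convex, each $\partial\varphi(t)$ has at most one point. A fixed minimizer then determines $W$, hence $\bigotimes e^{-A_i}$, hence the $A_i$ up to constants with sum zero.

For (c), estimate (2) lets us assume that $A_i^ke_{ij}$ converges weakly to some $y_{ij}$, with
$$\sum_{i,j}p_{ij}\|y_{ij}\|^2\le(h+\ell)^2.$$
Then $q_i$ is the form of the nonnegative symmetric operator $e_{ij}\mapsto y_{ij}$. It is therefore closable, and $A_i$ is the Friedrichs extension of that operator. Thus $A_ie_{ij}=y_{ij}$, and undoing the normalizations gives (c). ∎

## 4. Proof of Theorem 2 in finite dimension

### 4.1 Entropy identities

This subsection is valid in any dimension. We use the following standard properties of $D$; see [12]. It decreases under channels, is jointly lower semicontinuous, and satisfies $D(\mu\|\nu)\ge-2\log\operatorname{Tr}\mu^{1/2}\nu^{1/2}$. For a faithful product state $\tau=\tau_i\otimes\tau'$ and any state $\Lambda$, the chain rule and the perturbation formula [12, Chapters 5 and 12] state that
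$$D(\Lambda\|\tau)=D(\Lambda\|\Lambda_i\otimes\tau')+D(\Lambda_i\|\tau_i),$$
$$D(\Lambda\|\Gamma(\tau))=D(\Lambda\|\tau)-\operatorname{Tr}H\Lambda+\log Z(\tau).$$
The min-max principle gives $0\le\log Z(\tau)\le h$.

For admissible $\tau$ and $\Lambda\in\Pi$, these identities give
$$D(\Lambda\|\Gamma(\tau))=J(\Lambda)-K(\tau).\tag{4}$$
Consequently, if $\Gamma(\tau)\in\Pi$, then $\Gamma(\tau)$ is the unique minimizer of $J$ and $\tau$ maximizes $K$. Since $\Gamma(\tau)$ determines $\tau$, there is at most one such $\tau$.

If we know only that $\Lambda_i=\rho_i$, the same identities show that $D(\Lambda\|\Gamma(\tau))+K(\tau)$ does not depend on the factor $\tau_i$. Hence a Sinkhorn step $\tau\mapsto\tilde\tau$ satisfies
$$K(\tilde\tau)-K(\tau)=D(\Gamma(\tilde\tau)\|\Gamma(\tau)).\tag{5}$$
Applying (5) in both directions to two candidate updates shows that they coincide.

For the rest of this section all spaces are finite-dimensional. Then $K\to-\infty$ when a factor $\tau_i$ approaches a singular state. So $K$ attains its maximum, both globally and in each factor. Writing $\tau_i=e^B/\operatorname{Tr}e^B$, the first-order condition in $B$ is $\Gamma(\tau)_i=\rho_i$. Thus $\tau^*$ and all Sinkhorn steps exist.

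### 4.2 The key estimate

**Lemma 4.** Let $\tau$ be a faithful product state, let $\gamma=\Gamma(\tau)_i$, and set $w=\log\gamma-\log\tau_i+\log Z(\tau)$. Then
$$w\ge0,\qquad\operatorname{Tr}\gamma w^2\le h^2.$$

*Proof.* Write $\Gamma=\Gamma(\tau)$ and $\tau=\tau_i\otimes\tau'$, with $\tau'=\sum_at_a|f_a\rangle\langle f_a|$. Let $\operatorname{Tr}'$ denote the trace over the factors other than $i$. Suppressing identity operators,
$$\log\Gamma-\log\tau'=\log\gamma-w+H.\tag{6}$$
Define $V_ax=\sqrt{t_a}\,x\otimes f_a$ and $X_a=\Gamma/t_a$. Then $\sum_aV_a^*V_a=1$ and $\sum_aV_a^*X_aV_a=\gamma$. Jensen's operator inequality [13] therefore gives
$$f(\gamma)\le\sum_aV_a^*f(X_a)V_a$$
for every operator convex $f$ on $(0,\infty)$.

Take $f=-\log$. By (6),
$$\log\gamma\ge\operatorname{Tr}'\big[\tau'(\log\Gamma-\log\tau')\big]=\log\gamma-w+\operatorname{Tr}'[\tau'H].$$
Hence $w\ge\operatorname{Tr}'[\tau'H]\ge0$.

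Now take $f(x)=x\log x$. By (6),
$$\gamma\log\gamma\le\operatorname{Tr}'\big[\Gamma(\log\Gamma-\log\tau')\big]=\gamma\log\gamma-\gamma w+\operatorname{Tr}'[\Gamma H].$$
So $\operatorname{Tr}'[\Gamma H]-\gamma w$ is positive semidefinite. Multiply it by $w\ge0$, take the trace, and use Cauchy–Schwarz:
$$\operatorname{Tr}\gamma w^2\le\operatorname{Tr}\Gamma Hw\le(\operatorname{Tr}\Gamma H^2)^{1/2}(\operatorname{Tr}\gamma w^2)^{1/2}\le h\,(\operatorname{Tr}\gamma w^2)^{1/2}.\qquad∎$$

This use of operator convexity is in the spirit of Petz's proof of monotonicity and of Kim's operator form of strong subadditivity [16]. Lemma 4 completes the proof of Theorem 2(a) in finite dimension.

Call a factor $\tau_i$ *controlled* if
$$\log\tau_i=\log\rho_i-w_i+z_i,\qquad w_i\ge0,\quad\operatorname{Tr}\rho_iw_i^2\le h^2,\quad0\le z_i\le h,$$
where $z_i$ is a scalar. The initial factors are controlled. By Lemma 4, so are all factors of every $\tau^n$ and of $\tau^*$.

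### 4.3 Bounding the gap by the marginal error

For states $\mu,\nu$ put $\theta(\mu,\nu)=\arccos\operatorname{Tr}\mu^{1/2}\nu^{1/2}$. This is the angle between two unit Hilbert–Schmidt vectors, so it is a metric. Moreover,
$$\|\mu^{1/2}-\nu^{1/2}\|_2^2\le\theta^2\le-2\log\cos\theta\le D(\mu\|\nu).\tag{7}$$
Write $K_\gamma$ for the dual functional with faithful marginals $\gamma=(\gamma_i)$, and put $v(\gamma)=\max K_\gamma$.

**Lemma 5.** $|v(\rho)-v(\gamma)|\le2h\sum_i\theta(\rho_i,\gamma_i)$.

*Proof.* Let $\xi_i(s)$, $0\le s\le1$, be the great-circle arc from $\rho_i^{1/2}$ to $\gamma_i^{1/2}$, traversed at constant speed $\theta(\rho_i,\gamma_i)$. Each $\xi_i(s)$ is positive definite, so $\mu_i(s)=\xi_i(s)^2$ is a faithful state.

The function $v(\mu)+\sum_i\operatorname{Tr}\mu_i\log\mu_i$ is finite and is a supremum of affine functions. Hence $s\mapsto v(\mu(s))$ is Lipschitz.

Let $s_0\in(0,1)$ be a point of differentiability, and let $\tau$ be optimal for $\mu(s_0)$. The smooth function $s\mapsto K_{\mu(s)}(\tau)$ touches $v(\mu(s))$ from below at $s_0$, so the two derivatives agree there. Take $w_i$ from Lemma 4. Since $\operatorname{Tr}\dot\mu_i=0$, at $s_0$ we have
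$$\Big|\frac{d}{ds}v(\mu(s))\Big|=\Big|\sum_i\operatorname{Tr}\dot\mu_iw_i\Big|\le2\sum_i\|w_i\xi_i\|_2\|\dot\xi_i\|_2\le2h\sum_i\theta(\rho_i,\gamma_i).$$
Integrate over $s$. ∎

**Lemma 6.** If all factors of $\tau$ are controlled and $\gamma_i=\Gamma(\tau)_i$, then
$$v(\rho)-K_\rho(\tau)\le4h\sum_i\theta(\rho_i,\gamma_i).$$

*Proof.* By (4), $\tau$ is optimal for the marginals $\gamma$. Hence
$$v(\gamma)-K_\rho(\tau)=\sum_i\big[D(\rho_i\|\tau_i)-D(\gamma_i\|\tau_i)\big]=\sum_i\big[\operatorname{Tr}w_i(\rho_i-\gamma_i)-D(\gamma_i\|\rho_i)\big].$$
Put $\Delta_i=\rho_i^{1/2}-\gamma_i^{1/2}$. Since $w_i\ge0$,
$$\operatorname{Tr}w_i(\rho_i-\gamma_i)=2\operatorname{Re}\operatorname{Tr}\rho_i^{1/2}w_i\Delta_i-\operatorname{Tr}\Delta_iw_i\Delta_i\le2h\|\Delta_i\|_2.$$
Now use (7) and add Lemma 5. ∎

### 4.4 The recursion

We finish as in the classical argument of [10]. Put $G_n=v(\rho)-K_\rho(\tau^n)$ and $d_n=D(\Gamma^n\|\Gamma^{n-1})$. By (4) and (5),
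$$G_n=D(\Gamma^*\|\Gamma^n),\qquad G_{n-1}-G_n=d_n.$$

Fix $n\ge1$. The marginal of $\Gamma^n$ updated at step $n$ is exact. Each other index $i$ is updated at a step $n+m$ with $1\le m\le N-1$. The triangle inequality, (7) and monotonicity of $D$ give
$$\theta(\rho_i,\Gamma^n_i)\le\sum_{l=1}^m\sqrt{d_{n+l}}.$$
By Lemma 6 and Cauchy–Schwarz,
$$G_n^2\le16h^2\Big(\sum_{l=1}^{N-1}(N-l)\sqrt{d_{n+l}}\Big)^2\le B\,(G_n-G_{n+N-1}),\qquad B=16s_Nh^2.$$
In particular, $G_n\le B$ for every $n\ge1$. If $G_{n+N-1}>0$, then also
$$\frac1{G_{n+N-1}}-\frac1{G_n}\ge\frac{G_n-G_{n+N-1}}{G_n^2}\ge\frac1B.$$
Induction gives $G_n\le B/\lceil n/(N-1)\rceil$. ∎

## 5. Proof of Theorem 2 in infinite dimension

Let $P_i^k$ project onto the first $k$ eigenvectors of $\rho_i$, or onto all of them if there are fewer. Put $m_i^k=\operatorname{Tr}\rho_iP_i^k$ and $\rho_i^k=\rho_iP_i^k/m_i^k$. Consider the finite-dimensional problem with these marginals and with $H$ compressed. Denote its iterates by $\tau^{n,k}$ and its optimizer by $\tau^{*,k}$.

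**Compactness.** Let $\nu^k$ be the $i$-th factor of any of these product states. Since it is controlled,
$$D(\rho_i^k\|\nu^k)\le h,\qquad D(\nu^k\|\rho_i)\le h-\log m_i^k.\tag{8}$$
For a projection $E\neq 0$, monotonicity of $D$ gives
$$(\operatorname{Tr}\nu^kE)\,\log\frac1{\operatorname{Tr}\rho_iE}\le D(\nu^k\|\rho_i)+\log2 .$$
Taking $E=1-P_i^m$ with $m$ large shows that $(\nu^k)$ is precompact in trace norm. Along a diagonal subsequence, $\tau^{n,k}\to\tau^n$ for every $n$, and $\tau^{*,k}\to\tau^*$. The limits are admissible, by the first bound in (8) and lower semicontinuity.

**Continuity of Gibbs states.** Let $\omega^k\to\omega$ be any one of these convergent sequences. Put $P^k=\bigotimes_iP_i^k$. Define $T^k=\exp(\log\omega^k+P^kHP^k)$ on $\operatorname{ran}P^k$, and extend it by zero. We claim that $T^k\to T=e^{\log\omega+H}$ in trace norm.

The operators $R^k=(h+1-\log\omega^k)^{-1}$, extended by zero, are a fixed continuous function of $\omega^k$. So they converge in norm. Since $\|HR^k\|\le h/(h+1)$, the perturbed resolvents $\sum_{m\ge0}R^k(HR^k)^m$ converge in norm to $(h+1-\log\omega-H)^{-1}$. Applying the continuous function $s\mapsto e^{h+1-1/s}$, with value $0$ at $s=0$, gives $T^k\to T$ in norm.

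By min-max, the ordered eigenvalues of $T^k$ are at most $e^h$ times those of $\omega^k$. The latter converge in $\ell^1$, so $\operatorname{Tr}T^k\to\operatorname{Tr}T$. For positive operators, norm convergence and convergence of traces imply trace-norm convergence. This proves the claim.

**Passing to the limit.** The marginal equations therefore pass to the limit. Thus $(\tau^n)$ is a Sinkhorn sequence and $\Gamma(\tau^*)\in\Pi$. Uniqueness and optimality follow from Section 4.1. The equality in Theorem 2(b) is (4). The inequality follows from Section 4.4 and lower semicontinuity of $D$.

Finally, Lemma 4 shows that $y^k=-(\log\tau_i^{*,k})e_{ij}$ is bounded for fixed $i,j$. Pass to weak limits $y^k\rightharpoonup y$. Norm convergence of the resolvents turns
$$e_{ij}=(1-\log\tau_i^{*,k})^{-1}(e_{ij}+y^k)\quad\text{into}\quad e_{ij}=(1-\log\tau_i^*)^{-1}(e_{ij}+y).$$
Hence $e_{ij}$ lies in the domain of $\log\tau_i^*$, and $y=-(\log\tau_i^*)e_{ij}$. Take $z=\log Z(\tau^*)$. Positivity and the second-moment bound in Lemma 4 pass to the limit by weak convergence and Fatou's lemma. ∎

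## 6. Proof of Theorem 3

Put $g=h/2$ and take
$$\rho_1=\operatorname{diag}(1-p,p),\quad\rho_2=\operatorname{diag}(1-q,q),\quad
\tau_1\propto\operatorname{diag}(1,e^{-a}),\quad\tau_2\propto\operatorname{diag}(1,e^{-b}).$$
Define
$$f(s)=\operatorname{Tr}\exp\begin{pmatrix}0&g\\g&-s\end{pmatrix}=2e^{-s/2}\cosh R,\qquad R=\sqrt{g^2+s^2/4},$$
and $\zeta(a,b)=f(a+b)+e^{-a}+e^{-b}$. Up to a constant, which we drop,
$$K(a,b)=-pa-qb-\log\zeta(a,b).$$

The marginals of $\Gamma(\tau)$ are diagonal. Their weights on $|1\rangle$ are $m_1=-\partial_a\log\zeta$ and $m_2=-\partial_b\log\zeta$. The function $m_1$ decreases strictly from $1$ to $0$ in $a$, and $m_2$ does the same in $b$. By uniqueness of the updates, all Sinkhorn iterates have this diagonal form.

The function $f$ is decreasing and log-convex, and $f\ge1$. Thus
$$r(s):=-\frac{f'(s)}{f(s)}=\frac12-\frac{s}{4R}\tanh R\in(0,1)$$
is decreasing. As $s\to\infty$, we have $r(s)\sim g^2/s^2$ and $r'(s)\sim-2g^2/s^3$. From $m_1=(rf+e^{-a})/\zeta$ and $m_2=(rf+e^{-b})/\zeta$ we obtain
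$$m_1(a,b)\ge\frac{r(a+b)}{1+e^{-b}},\qquad m_2(a,b)\le r(a+b)+e^{-b}.\tag{9}$$

### Part (a)

Let $n$ be large and set
$$L=12\log n,\qquad\kappa=\frac L{30n},\qquad p=r(L),\qquad q=r(L+\kappa).$$
As $n\to\infty$,
$$r(L-\kappa)-p\ \sim\ p-q\ \sim\ q-r(L+2\kappa)\ \sim\ \frac p{15n}\ \sim\ \frac{g^2}{15nL^2}.\tag{10}$$

*Claim.* Suppose $L/2\le M\le3L/5$ and $0\le b\le M$. Updating $a$ to $a'$ and then $b$ to $b'$ gives $0\le b'\le M+3\kappa$.

Put $\hat a=L-M-\kappa\ge0$. We first show that $m_1(\hat a,b)\ge p$.

- If $b\ge L/6$, then (9) and (10) give $m_1(\hat a,b)\ge r(L-\kappa)/(1+n^{-2})\ge p$.
- If $b<L/6$, then $\hat a+b\le2L/3$. So $m_1(\hat a,b)\ge r(2L/3)/2\ge p$, because $r(2L/3)/p\to9/4$.

Hence $a'\ge\hat a$. By (9) and (10),
$$m_2(a',M+3\kappa)\le r(L+2\kappa)+n^{-6}\le q.$$
Also $m_2(a',0)\ge1/(f(0)+2)>q$. These two inequalities prove the claim.

Initially $b=\log((1-q)/q)$, which lies in $[0,L/2]$ for large $n$. By the claim, after $n$ steps we still have $b\le L/2+3n\kappa=3L/5$.

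The concave function $s\mapsto-ps-\log f(s)$ has its maximum $S$ at $s=L$. Since $-pa-qb=-p(a+b)+(p-q)b$, the $n$-th iterate satisfies
$$K(a,b)\le S+\tfrac35L(p-q).$$
On the other hand, $f\ge1$ gives
$$K(L/5,4L/5)\ge S+\tfrac45L(p-q)-2e^{-L/5}.$$
By (4) and (10),
$$D(\Gamma^*\|\Gamma^n)\ge\frac{L(p-q)}5-2n^{-12/5}=(1+o(1))\frac{g^2}{75nL}=(1+o(1))\frac{h^2}{3600\,n\log n}.$$
This proves (a).

### Part (b)

Take $p=q=r(L)$ and let $L\to\infty$. The function $a\mapsto m_1(a,a)=m_2(a,a)$ equals $1/2$ at $a=0$ and tends to $0$ at infinity. So the optimizer has $a=b>0$ with $m_1(a,a)=p$.

By (9), $r(2a)\le2p<r(2L/3)$ for large $L$, and therefore $a\ge L/3$. The two eigenvalues of $w_1$ differ by $a+\log(p/(1-p))$, which is at least $L/4$ for large $L$. Consequently,
$$\inf_z\operatorname{Tr}\rho_1|w_1-z|^\alpha\ge p\,(L/8)^\alpha\sim8^{-\alpha}g^2L^{\alpha-2}\longrightarrow\infty.\qquad∎$$
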